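# Price Discrimination and Revealed Welfare with Many Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what price and quantity data reveal about the welfare effects of price discrimination when there are many products and demands are interdependent. Consumers may move between segments, and the seller may use bundles or quantity discounts. For a monopolist observed at any number of dates, we characterize the surpluses consistent with the data by one inequality per date. The identified set remains convex when costs are unknown. With two dates, we obtain in closed form the best possible version of Varian's (1985) welfare bounds, and say exactly when the data sign the change in consumer or total surplus. Under price competition, a sequence of linear programs converges to the sharp bounds. Finally, we show that assuming independent segments makes the multiproduct problem coNP-hard.

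## 1 Introduction

A firm that personalizes prices seldom sells one product to groups who cannot reach one another's offers. A retailer sets thousands of prices at once, a discount on one item diverts purchases from others, and a shopper quoted a high price can find a coupon or open a second account. Whoever evaluates such a practice typically has prices, quantities and some information about costs, but no reliable estimate of these substitution patterns. We ask which data are consistent with optimal pricing in this environment, and what they imply for welfare.

Two partial answers are available. Varian (1985) allows any number of goods and any quasilinear demand system. His bounds follow from consumer optimization, and do not exploit the fact that the firm rejected every price it did not charge. Thereze and Vaidya (2026) exploit that fact fully and obtain sharp bounds, but for one product, independent segments, a known cost and two dates. This paper obtains the sharp bounds in Varian's general demand model.

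We first characterize the rationalizable data. With one product, profit maximization says that demand lies below a hyperbola. With many, it is a global condition on a nonconcave problem whose objective is unknown. We show that it is equivalent to a limit on how fast the consumers' utility grows along each ray in quantity space. This limit can be imposed on a concave function without destroying concavity. Doing so produces an explicit largest utility, and a vector of surpluses is consistent with the data exactly when this utility passes through the observations (Theorem 1).

With one date before discrimination and one after, the bounds have a closed form (Theorem 2). Suppose that there is one product with marginal cost $c$, and that only total sales are recorded under the uniform price $p_0$. Let output rise from $Q_0$ to $Q_1$, let profit rise from $\pi_0$ to $(1+g)\pi_0$, and let $p_{\max}\ge p_0$ be the highest new price. The identified set for the change in consumer surplus is

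$$
-\log\frac{p_{\max}-c}{p_0-c}\ \le\ \frac{\Delta \mathrm{CS}}{\pi_0}\ \le\ \log\frac{Q_1}{Q_0}-g. \tag{1}
$$

Consumers therefore lose whenever profit growth exceeds the log change in output. Total surplus rises whenever profit growth exceeds the log change in the highest margin. We show that the multiproduct versions of these two tests, together with the classical ones, are the only ways to sign either effect.

We then allow many dates and unknown costs, and show that surpluses and costs have a convex joint identified set (Theorem 3). For price competition among multiproduct firms, we characterize the identified set by a sequence of linear programs, with an equilibrium error that vanishes at a rate independent of the number of goods and firms (Theorem 4). Last, we show that the test of Thereze and Vaidya has no efficient multiproduct counterpart unless P = NP (Theorem 5). Allowing demands to interact thus makes the monopoly problem easier as well as more general.

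Our bounds are sharp over all concave quasilinear utilities. They remain valid under further restrictions such as independence, but need not remain sharp. We allow constant or increasing returns to scale, and do not treat rising marginal costs.

**Related Literature.** Schmalensee (1981), Varian (1985) and Schwartz (1990) show that discrimination raises welfare only if it raises output. We prove that in the general model no other test reveals a fall in welfare. Aguirre, Cowan and Vickers (2010) sign the effect from demand curvature. Bergemann, Brooks and Morris (2015) characterize the outcomes of all segmentations of a known demand curve. Our question, and the idea of using every optimality constraint, come from Thereze and Vaidya (2026).

Our construction starts from that of Afriat (1967). Brown and Calsamiglia (2007) and Allen and Rehbeck (2020) develop its quasilinear version for welfare analysis, and Kang and Vasserman (2025) study welfare conclusions under shape restrictions. These papers use the demand side alone. Ashenfelter and Sullivan (1987) test single-product monopoly with tax variation. Carvajal, Deb, Fenske and Quah (2013, 2014) test oligopoly models in which demand shifts between observations, whereas we hold demand fixed in order to compare surpluses.

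Integration along rays is a familiar tool in multiproduct pricing with known demand (Armstrong, 1996; Armstrong and Vickers, 2018). Our logarithms come from unit-elastic demand, which is also extremal in Bergemann, Brooks and Morris (2015), Condorelli and Szentes (2020) and Thereze and Vaidya (2026). Encoding independent sets with widely separated prices is a known device for proving that pricing is hard (Briest and Krysta, 2011).

## 2 Model

A monopolist sells $K$ products through $N$ *offers*. A nonnegative $K\times N$ matrix $A$ with no zero column records the contents of each offer, so purchases $x\in\mathbb R^N_+$ require output $Ax$. A price vector is *uniform* if $p=A^\top P$ for some product prices $P\in\mathbb R^K$. In third-degree discrimination, an offer is a product sold in one segment and $A$ sums over segments. Offers may also be packages or bundles, in which case uniform pricing means linear pricing.

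As in Varian (1985), consumers are represented by a continuous concave utility $U:\mathbb R^N_+\to\mathbb R$. Demand is

$$
D(p)=\arg\max_{x\ge0}\ \{U(x)-p\cdot x\}.
$$

The dataset is $\mathbf O=\{(p_t,x_t)\}_{t\in\mathcal T}$, where $\mathcal T$ is finite and $p_t,x_t\in\mathbb R^N_+$. There are three kinds of dates. At dates in $\mathcal T_1$, every price vector is permitted. At dates in $\mathcal T_0$, only uniform prices are permitted and $p_t$ is uniform. The remaining dates are *passive*: their prices, which might come from an experiment, need not be optimal.

The cost function $C_t$ is continuous, concave and nonnegative, vanishes at zero, and depends on $x$ only through $Ax$. Costs are known until Section 5.1. Observed profit is $\pi_t=p_t\cdot x_t-C_t(x_t)$.

A utility is **feasible** if it meets two conditions.

1. **Consistency.** $x_t\in D(p_t)$ at every date.
2. **Optimality.** At each $t\in\mathcal T_0\cup\mathcal T_1$, we have $\pi_t\ge0$, and $\pi_t\ge p\cdot x-C_t(x)$ for every permitted $p$ and every $x\in D(p)$.

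The dataset is **rationalizable** if a feasible utility exists. We assume that $\pi_t\ge0$ at the non-passive dates, since the data are otherwise rejected at once.

A feasible utility *generates* the consumer surpluses $v_t=U(x_t)-p_t\cdot x_t$. The identified set $\mathcal V$ consists of all vectors $v$ so generated. Adding a constant to $U$ changes nothing, so only the differences $v_s-v_t$ are meaningful. Total surplus is $W_t=v_t+\pi_t$.

## 3 Rationalizability

Fix a candidate vector $v$. We derive three successive upper bounds on any feasible utility that generates it. The first is Afriat's. Consistency gives

$$
U(x)\le L_v(x):=\min_{t\in\mathcal T}\ \{v_t+p_t\cdot x\}.
$$

The other two come from the firm. Define the *revenue ceilings*

$$
B_1(x)=\min_{t\in\mathcal T_1}\{\pi_t+C_t(x)\},\qquad
B_0(x)=\min_{t\in\mathcal T_0\cup\mathcal T_1}\{\pi_t+C_t(x)\}.
$$

Optimality says that $x$ cannot be sold for more than $B_1(x)$, and cannot be sold at uniform prices for more than $B_0(x)$. Note that $B_0\le B_1$.

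If $U$ is differentiable, the firm can sell $rx$ at prices $\nabla U(rx)$ and collect $r\,\frac{d}{dr}U(rx)$. A revenue ceiling therefore limits the growth of utility along rays. Say that a function $F$ **respects** $B$ if

$$
F(x)-F(\lambda x)\le I_B(\lambda,x):=\int_\lambda^1\frac{B(rx)}{r}\,dr
\qquad\text{for all }x\ge0,\ \lambda\in(0,1].
$$

At uniform prices, consumers obtain each output vector through the offers they like best. The relevant utility is then

$$
MU(x):=\max\{U(y):y\ge0,\ Ay=Ax\}.
$$

**Lemma 1.** *A consistent utility $U$ is feasible if and only if $U$ respects $B_1$ and $MU$ respects $B_0$.*

The largest function below $F$ that respects $B$ is

$$
R_BF(x):=\inf_{0<\lambda\le1}\ \{F(\lambda x)+I_B(\lambda,x)\}.
$$

A ceiling defined by an empty set of dates is $+\infty$. Every function respects it, and we set $R_BF=F$. The two remaining bounds, and their minimum, are

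$$
G_v=R_{B_1}L_v,\qquad H_v=R_{B_0}MG_v,\qquad \overline U_v=\min\{G_v,H_v\}.
$$

**Theorem 1 (Rationalizability).** *A vector $v$ belongs to $\mathcal V$ if and only if*

$$
\overline U_v(x_t)\ge v_t+p_t\cdot x_t\qquad\text{for every }t\in\mathcal T. \tag{2}
$$

*In that case $\overline U_v$ is nondecreasing and is the pointwise largest feasible utility that generates $v$. In particular, $\mathbf O$ is rationalizable if and only if (2) has a solution.*

Two things could go wrong in this construction. First, lowering utility separately on each ray could destroy concavity across rays. It does not, because for fixed $\lambda$ the expression defining $R_BF$ is concave in $x$. Second, enforcing one ceiling could cause a violation of the other, so that the corrections never end. But $H_v$ respects the tighter ceiling, and it depends only on output, so that $M\overline U_v=H_v$. One correction for each ceiling is enough.

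## 4 The Case of Two Dates

Let $\mathcal T=\{0,1\}$, with uniform pricing at date 0 and discrimination at date 1. Costs are $c\cdot x$ at both dates, where $c$ is a nonnegative uniform vector. Write $m_t=p_t-c$ for the margins, assume $\pi_0>0$, and let $g=(\pi_1-\pi_0)/\pi_0$. We bound $\Delta\mathrm{CS}=v_1-v_0$ and $\Delta W=\Delta\mathrm{CS}+\pi_1-\pi_0$. The benchmark is Varian's pair of inequalities,

$$
m_1\cdot(x_1-x_0)\le\Delta W\le m_0\cdot(x_1-x_0). \tag{3}
$$

### 4.1 The bounds with two dates

For $\pi>0$, define

$$
\varphi_\pi(z)=\int_0^1\min\{z,\pi/r\}\,dr=
\begin{cases}z,&z\le\pi,\\ \pi+\pi\log(z/\pi),&z>\pi.\end{cases}
$$

Also let $\overline m(x)=\max\{m_1\cdot y:y\ge0,\ Ay=Ax\}$. This is the profit from selling the output $Ax$ through the most expensive date-1 offers.

**Theorem 2 (Sharp bounds with two dates).** *Define*

$$
\underline{\Delta\mathrm{CS}}=\pi_0-\min\big\{\varphi_{\pi_1}(m_1\cdot x_0),\ \varphi_{\pi_0}(\overline m(x_0))\big\},
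\qquad
\overline{\Delta\mathrm{CS}}=\varphi_{\pi_0}(m_0\cdot x_1)-\pi_1 .
$$

*The dataset is rationalizable if and only if*

$$
g\ge0,\qquad \overline m(x_1)\ge\pi_0e^{g},\qquad \underline{\Delta\mathrm{CS}}\le\overline{\Delta\mathrm{CS}}.
$$

*The identified set for $\Delta\mathrm{CS}$ is then the closed interval between the two bounds.*

Replacing each $\varphi$ by the identity recovers (3). The upper bound improves on it because consumers cannot value a large expansion of output at the old prices. If they did, the firm would already have sold that output at date 0.

The term $\overline m(x_0)$ in the lower bound reflects another option the firm had at date 0. It could have charged everyone the highest date-1 prices, or any mixture of those and the old ones. Demand must fall quickly enough to make this unprofitable, which limits the loss to consumers.

Sometimes only the output $Ax_0$ is recorded at date 0. Taking the union over the possible $x_0$ replaces the lower bound by $\pi_0-\varphi_{\pi_0}(\overline m(x_0))$, since $\varphi_{\pi_0}\le\varphi_{\pi_1}$. Nothing else changes. With one product, this gives (1).

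Say that the data *reveal* a statement if it holds for every feasible utility.

**Corollary 1.** *A rationalizable dataset reveals*

1. *$\Delta W<0$ if and only if $m_0\cdot(x_1-x_0)<0$;*
2. *$\Delta W>0$ if and only if $m_1\cdot(x_1-x_0)>0$ or $\overline m(x_0)<\pi_0e^g$;*
3. *$\Delta\mathrm{CS}<0$ if and only if $m_0\cdot x_1<\pi_0e^g$;*
4. *$\Delta\mathrm{CS}>0$ if and only if $(p_1-p_0)\cdot x_0<0$.*

Parts 1 and 4 say that the output test and the Laspeyres test cannot be improved. Part 2 supplies a test for welfare gains that is missing from (3). Part 3 strengthens the Paasche test, which has $1+g$ in place of $e^g$.

### 4.2 Examples of revealed gains and losses

**Example 1 (Both new tests apply).** One product is sold at zero cost in two segments, and

$$
p_0=(1,1),\quad x_0=(.1,.9),\qquad p_1=(.5,2),\quad x_1=(1.5,.5).
$$

The classical bounds are $\Delta W\in[-.1,1]$ and $\Delta\mathrm{CS}\in[-.85,.25]$, so they sign neither effect. Here $g=.75$, and the conditions of Theorem 2 hold. To three decimals, the sharp bounds are

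$$
\Delta W\in[.057,\ .693],\qquad \Delta\mathrm{CS}\in[-.693,\ -.057].
$$

Discrimination raised total surplus and hurt consumers. $\square$

**Example 2 (The role of independence).** Thereze and Vaidya (2026) consider zero cost, a uniform price and quantity $(1,1)$, and a low segment with price and quantity $(.8,.7)$. When the high segment has $(2.4,.4)$, their upper bound on $\Delta\mathrm{CS}$ is about $-.44$. Formula (1) gives $[-.875,-.425]$, so this loss survives any interaction between segments. When the high segment has $(1.2,.4)$, their lower bound is about $.017$. Formula (1) gives $[-.182,.055]$, so this gain can disappear when the segments interact. $\square$

## 5 General Bounds on Consumer Surplus

### 5.1 Many dates and unknown costs

Return to the model of Section 2. Let $\overline p_t(x)=\max\{p_t\cdot y:y\ge0,\ Ay=Ax\}$, and define

$$
e_t(x)=\min\left\{\int_0^1\min\Big\{p_t\cdot x,\frac{B_1(rx)}r\Big\}dr,\ \int_0^1\min\Big\{\overline p_t(x),\frac{B_0(rx)}r\Big\}dr\right\}. \tag{4}
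$$

This is the expenditure $p_t\cdot x$, reduced wherever it would break a revenue ceiling. Give the edge from date $t$ to date $s$ the length $w(t,s)=e_t(x_s)-p_s\cdot x_s$.

**Theorem 3.**

*(a) Suppose that $\mathcal T_0$ is empty, or that at most one observed price vector is not uniform. Then $\mathbf O$ is rationalizable if and only if no cycle of dates, loops included, has negative length. The identified set for $v_s-v_t$ is then $[-d(s,t),\,d(t,s)]$, where $d$ is the shortest-path distance.*

*(b) For any dataset, the set of pairs $(v,C)$ such that $v\in\mathcal V$ under the cost functions $C=(C_t)_{t\in\mathcal T}$ is convex.*

Part (a) is the usual cyclical monotonicity test with $e_t(x_s)$ in place of $p_t\cdot x_s$. This one substitution captures every implication of global profit maximization.

Part (b) applies when costs are known only to lie in a convex family. For instance, marginal costs might lie in given intervals, or be unknown linear functions of observed input prices. The sharp bounds on costs and on changes in consumer or total surplus are then the values of convex programs, with constraints (2) and $\pi_t\ge0$. In Example 1, a marginal cost $c\in[0,1)$ is consistent with the data exactly when $c\le.75$, and the loss to consumers is revealed for every $c\le.185$.

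### 5.2 Competition

Now let several firms own the offers, with known constant marginal costs. Purchases lie in a known polytope $Y\subset\mathbb R^N_+$ that contains $0$ and every $x_t$, and that represents the size of the market. Utility is continuous and concave on $Y$.

Each firm at each non-passive date faces a *pricing problem* $a$. The vector $\ell_a\ge0$ lists the firm's marginal costs on its own offers and the observed prices on all others. The firm may choose any price vector $p=\ell_a+A_a^\top\mu$, where $A_a$ is a given matrix whose columns vanish on rivals' offers. It earns $(p-\ell_a)\cdot x$. The observed prices are of this form and yield profit $\pi_a\ge0$. Because $A_a$ is arbitrary, firms may use different segmentations, and these may change over time.

A consistent utility is **$\varepsilon$-feasible** if in no problem $a$ does a permitted $p$ with $x\in D(p)$ earn more than $\pi_a+\varepsilon$. The identified set $\mathcal V$ is generated by the $0$-feasible utilities.

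The argument of Section 3 no longer ends after one pass, since a correction for one firm can disturb another. We therefore follow sequences of corrections. Fix an integer $k\ge2$ and let $\lambda=1-1/k$. A *node* of depth $j\le k^2$ is a list $\omega=(t,a_1,\dots,a_j)$ of one date and $j$ problems. Program $k$ has unknowns $v$ and $(y_\omega,u_\omega)\in Y\times\mathbb R$. Its constraints are, for all dates, nodes and problems for which they are defined,

$$
\begin{aligned}
&(y_t,u_t)=(x_t,\ v_t+p_t\cdot x_t), &&u_\omega\le v_s+p_s\cdot y_\omega,\\
&A_ay_{\omega a}=\lambda A_ay_\omega, &&u_{\omega a}-\ell_a\cdot y_{\omega a}\ge u_\omega-\ell_a\cdot y_\omega+\pi_a\log\lambda .
\end{aligned} \tag{5}
$$

Let $\mathcal V_k$ be the set of $v$ for which (5) has a solution, and let $S=\max_{t}\max_{y\in Y}p_t\cdot y$.

**Theorem 4 (Competition).** *We have $\mathcal V=\bigcap_k\mathcal V_k$, and every $v\in\mathcal V_k$ is generated by a $\frac{2S}{k-1}$-feasible utility. The dataset is rationalizable if and only if every program has a solution. In that case the minimum and maximum of $v_s-v_t$ over $\mathcal V_k$ converge to the sharp bounds.*

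Each program is linear and gives valid bounds. Its size grows exponentially in $k^2$, but for fixed $k$ it is polynomial in the numbers of goods, firms and dates and in the description of $Y$.

A closed form is sometimes available. Suppose that there are two dates with the same costs and ownership, that every firm optimizes at both, and that all margins and profits are strictly positive. Let a subscript $f$ denote firm $f$'s offers, and put

$$
\varphi_{tf}(y)=\varphi_{\pi_{tf}}(m_{tf}\cdot y_f),\qquad \psi_{tf}(y)=m_{tf}\cdot y_f-\varphi_{tf}(y)\ge0.
$$

Let $Y_f=\{y_f\ge0: m_{tf}\cdot y_f\le\max_s m_{tf}\cdot x_{sf}\text{ for }t=0,1\}$, and assume $\prod_fY_f\subseteq Y$. For $\{s,t\}=\{0,1\}$, define

$$
\delta_{sf}=\max\{(m_{tf}-m_{sf})\cdot y_f:\ y_f\ge0,\ m_{0f}\cdot y_f\le\pi_{0f},\ m_{1f}\cdot y_f\le\pi_{1f}\},
$$

$$
\sigma_s=\min_f\Big\{\sum_{f'\ne f}\delta_{sf'}-\max_{Y_f}(\varphi_{sf}-\varphi_{tf})\Big\}.
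$$

The numbers $\sigma_s$ are large when each firm's price changes are small relative to those of its rivals combined.

**Proposition 1.** *Every feasible utility satisfies*

$$
(p_0-p_1)\cdot x_0+\max_f\psi_{1f}(x_0)\ \le\ \Delta\mathrm{CS}\ \le\ (p_0-p_1)\cdot x_1-\max_f\psi_{0f}(x_1). \tag{6}
$$

*Every value in this interval that also lies in $[-\sigma_0,\sigma_1]$ is attained.*

**Example 3 (Falling profits).** Each of $n$ firms has zero cost and two offers. Each moves from prices $(1,1)$ and sales $(.5,.5)$ to prices $(.6,1.2)$ and sales $(.8,.4)$. Profits fall, so a monopolist could not have generated the data. Here $\sigma_1=.4n-.56$ and $\sigma_0>.16n-.63$. For $n\ge4$ the whole interval (6) is therefore attained, and the identified set is $[\,.1n,\ .24n-.2+\log1.2\,]$. Optimality removes only about $.018$ from the Laspeyres–Paasche interval, however many firms there are. $\square$

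### 5.3 Independent segments

Return to a monopolist with zero costs and the two dates of Section 4. Suppose the analyst also requires $U(x)=\sum_jU_j(x^j)$, where $x^j\in\mathbb R^K_+$ is the purchase of segment $j$ and each $U_j$ is continuous and concave. The case $K=1$ corresponds to the model of Thereze and Vaidya (2026).

**Theorem 5.** *With many products, deciding whether a dataset is rationalizable by independent segments is coNP-hard. This holds even when all prices and quantities come from a fixed set of four numbers.*

The difficulty comes from the optimality of the uniform prices. If date 0 is passive, the problem separates across segments, and Theorem 3(a) solves each one.

## Appendix: Proofs

We repeatedly use that a finite, upper semicontinuous, concave function on a polyhedron is continuous (Rockafellar, 1970, Theorems 10.2 and 20.5).

Call a function on $\mathbb R^N_+$ *regular* if it is continuous, concave and nondecreasing. Call it *pooled* if it depends on $x$ only through $Ax$. Finite ceilings are nonnegative, pooled and regular. They are nondecreasing because a concave function that is bounded below on a half-line cannot decrease along it.

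### Proof of Lemma 1

We prove a more general statement, which is also used for Theorem 4.

**Lemma 2.** *Let $Y$ be a polyhedron containing $0$. Let $E$ be a matrix such that $\{y\in Y:\|Ey\|\le\rho\}$ is bounded for every $\rho$. For $F$ continuous and concave on $Y$, the function*

$$
\widehat F(X)=\max\{F(y):y\in Y,\ Ey=X\}
$$

*is continuous and concave on $EY$. For $b$ continuous on $EY$, the following are equivalent.*

*(i) $P\cdot Ex\le b(Ex)$ for every $P$ and every maximizer $x$ of $F(y)-P\cdot Ey$ over $Y$.*

*(ii) $\widehat F(X)-\widehat F(\lambda X)\le\int_\lambda^1b(rX)\,dr/r$ for all $X\in EY$ and $\lambda\in(0,1]$.*

*Proof.* By the boundedness assumption, the maximum is attained and $\widehat F$ is upper semicontinuous. It is concave and $EY$ is a polyhedron, so it is continuous. Moreover, $x$ maximizes $F(y)-P\cdot Ey$ exactly when $F(x)=\widehat F(Ex)$ and $P$ is a supergradient of $\widehat F$ at $Ex$.

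Assume (ii), and let $P$ be a supergradient at $X$. Then

$$
(1-\lambda)P\cdot X\le\widehat F(X)-\widehat F(\lambda X)\le\int_\lambda^1\frac{b(rX)}r\,dr .
$$

Dividing by $1-\lambda$ and letting $\lambda\uparrow1$ gives (i).

Assume (i), and take $X$ in the relative interior of $EY$. Since $0\in EY$, each $rX$ with $r\in(0,1]$ is also in the relative interior, so $\widehat F$ has a supergradient $P_r$ there. By (i), $P_r\cdot X\le b(rX)/r$. The function $r\mapsto\widehat F(rX)$ is concave and continuous, and its derivative equals $P_r\cdot X$ almost everywhere. Integrating gives (ii) at $X$. Continuity extends it to all of $EY$. $\square$

Optimality is equivalent to two requirements: $p\cdot x\le B_1(x)$ whenever $x\in D(p)$, and $p\cdot x\le B_0(x)$ whenever in addition $p$ is uniform. Apply Lemma 2 with $Y=\mathbb R^N_+$ and $F=U$. For the first requirement, take $E$ to be the identity and $b=B_1$. For the second, take $E=A$ and $b=\widehat B_0$. The boundedness assumption holds because $A$ is nonnegative and has no zero column. $\blacksquare$

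### Proof of Theorem 1

**Step 1. Properties of the operators.** Let $F$ be regular. We claim that $R_BF$ is regular and is the largest function below $F$ that respects $B$. This is trivial if $B=+\infty$, so let $B$ be finite.

We have $F(0)\le R_BF\le F$. As an infimum of regular functions, $R_BF$ is concave, nondecreasing and upper semicontinuous, hence regular. A change of variables gives

$$
I_B(\lambda\mu,x)=I_B(\mu,\lambda x)+I_B(\lambda,x).
$$

Therefore

$$
R_BF(x)\le\inf_{0<\mu\le1}\{F(\lambda\mu x)+I_B(\lambda\mu,x)\}=R_BF(\lambda x)+I_B(\lambda,x),
$$

so $R_BF$ respects $B$. If $F'\le F$ respects $B$, then $F'(x)\le F(\lambda x)+I_B(\lambda,x)$ for every $\lambda$. Hence $F'\le R_BF$, which proves the claim.

The definitions also show that $R_BF$ is pooled when $F$ is, and that the minimum of two functions respecting $B$ respects $B$. Finally, $MF$ is pooled and regular. It is continuous and concave by Lemma 2. It is nondecreasing because, for $x'\ge x$, any $y\ge0$ with $Ay=Ax$ can be replaced by $y+x'-x$.

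**Step 2. Necessity.** Let $U$ be feasible and generate $v$. Then $U\le L_v$, and $U$ respects $B_1$ by Lemma 1. Hence $U\le G_v$, and so $MU\le MG_v$. Since $MU$ respects $B_0$, we obtain $U\le MU\le H_v$. Thus $U\le\overline U_v$. Evaluating at $x_t$ gives (2).

**Step 3. Sufficiency.** Suppose that (2) holds. By Step 1, $\overline U_v$ is regular. Since $\overline U_v\le L_v$, we have $\overline U_v(x)-p_t\cdot x\le v_t$ for every $x$, and (2) gives equality at $x_t$. So $\overline U_v$ is consistent and generates $v$.

The function $G_v$ respects $B_1$. The function $H_v$ respects $B_0$, and hence $B_1$. Their minimum therefore respects $B_1$. Because $H_v$ is pooled and lies below $MG_v$,

$$
M\overline U_v=\min\{MG_v,H_v\}=H_v,
$$

which respects $B_0$. By Lemma 1, $\overline U_v$ is feasible. Step 2 shows that it is the largest feasible utility generating $v$. $\blacksquare$

### Proof of Theorem 2

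We first compute $\overline U_v$ in a case that also covers Theorem 3(a).

**Lemma 3.** *If $\mathcal T_0$ is empty, or at most one $p_t$ is not uniform, then $\overline U_v=\min_t\{v_t+e_t\}$, with $e_t$ given by (4).*

*Proof.* Let $h$ be regular and positively homogeneous of degree one. Since $B$ is concave and $B(0)\ge0$, the ratio $B(rx)/r$ is nonincreasing in $r$. Hence

$$
R_Bh(x)=\inf_{\lambda}\Big\{\int_0^\lambda h(x)\,dr+\int_\lambda^1\frac{B(rx)}r\,dr\Big\}=\int_0^1\min\Big\{h(x),\frac{B(rx)}r\Big\}\,dr .
$$

The two integrals in (4) are thus $e_t^1=R_{B_1}(x\mapsto p_t\cdot x)$ and $e^0_t=R_{B_0}\overline p_t$. The operator $R_B$ commutes with finite minima and with adding constants, so $G_v=\min_t\{v_t+e^1_t\}$.

Suppose that $\mathcal T_0$ is empty, so that $B_0=B_1$. Then $G_v$ respects $B_0$ and lies below $MG_v$, so $G_v\le H_v$. Also $e^1_t\le e^0_t$. The formula follows.

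Suppose instead that at most one $p_t$ is not uniform. Then all but at most one of the $e^1_t$ are pooled, so $MG_v=\min_t\{v_t+Me^1_t\}$. The integral defining $e^1_t$ is nondecreasing in $p_t\cdot x$, and $B_1$ is pooled, so $Me^1_t=R_{B_1}\overline p_t$.

For regular $F$, the function $R_{B_0}F$ respects $B_1$, so $R_{B_0}F\le R_{B_1}F\le F$. Applying $R_{B_0}$ gives $R_{B_0}R_{B_1}F=R_{B_0}F$. Hence $H_v=\min_t\{v_t+e^0_t\}$, and the formula follows again. $\square$

The condition $g\ge0$ is necessary because $p_0$ is permitted at date 1. Given this condition, $B_0(x)=\pi_0+c\cdot x$ and $B_1(x)=\pi_1+c\cdot x$. Since $\varphi_{\pi_0}\le\varphi_{\pi_1}$, formula (4) becomes

$$
e_0(x)=c\cdot x+\varphi_{\pi_0}(m_0\cdot x),\qquad
e_1(x)=c\cdot x+\min\{\varphi_{\pi_1}(m_1\cdot x),\ \varphi_{\pi_0}(\overline m(x))\}.
$$

By Theorem 1 and Lemma 3, $v\in\mathcal V$ exactly when

$$
v_s+\pi_s\le v_t+e_t(x_s)-c\cdot x_s\qquad\text{for all }s,t\in\{0,1\}.
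$$

The case $s=t=0$ always holds. The case $s=t=1$ reads $\pi_1\le\varphi_{\pi_0}(\overline m(x_1))$. This is equivalent to $\overline m(x_1)\ge\pi_0e^g$, because $\varphi_{\pi_0}$ is strictly increasing and $\varphi_{\pi_0}(\pi_0e^g)=\pi_1$. The other two cases are the stated bounds on $v_1-v_0$. $\blacksquare$

### Proof of Corollary 1

Both bounds are attained, so a strict sign is revealed exactly when the relevant bound has that sign. Each $\varphi_\pi$ is strictly increasing, and

$$
\varphi_{\pi_0}(\pi_0)=\varphi_{\pi_1}(\pi_0)=\pi_0,\qquad \varphi_{\pi_0}(\pi_0e^g)=\varphi_{\pi_1}(\pi_1)=\pi_1 .
$$

Substitution gives parts 1–3. For part 4, $\underline{\Delta\mathrm{CS}}>0$ holds exactly when $m_1\cdot x_0<\pi_0$ or $\overline m(x_0)<\pi_0$. The second inequality implies the first. $\blacksquare$

### Proof of Theorem 3

**Part (a).** By Theorem 1 and Lemma 3, $\mathcal V=\{v:v_s-v_t\le w(t,s)\text{ for all }s,t\}$. Summing these inequalities rules out negative cycles and gives $v_s-v_t\le d(t,s)$.

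Conversely, suppose there is no negative cycle, and fix $t$. The vector $v_r=d(t,r)$, with $d(t,t)=0$, satisfies the inequalities and attains the upper bound. Exchanging $s$ and $t$ gives the lower bound. Convexity of $\mathcal V$ gives the values in between.

**Part (b).** Each $\pi_t$ is affine in $C$, so the cost profiles with $\pi_t\ge0$ at non-passive dates form a convex set. By Theorem 1, it suffices to show that $\overline U_v(x)$ is concave in $(v,C)$ on this set, for each fixed $x$. An infinite ceiling makes the corresponding operator the identity, so we consider finite ones.

Each $B_i(x)$ is a minimum of affine functions of $C$. Hence $I_{B_i}(\lambda,x)$ is concave in $C$. For $y\ge0$ with $Ay=Ax$, the fact that $B_1$ is pooled gives

$$
G_v(y)=\inf_{\lambda,\,t}\ \{v_t+\lambda\,p_t\cdot y+I_{B_1}(\lambda,x)\}.
$$

The right side is jointly concave in $(y,v,C)$. Setting $y=x$ shows that $G_v(x)$ is concave in $(v,C)$. Maximizing over $y$ shows the same for $MG_v(x)$. It follows that

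$$
H_v(x)=\inf_\lambda\{MG_v(\lambda x)+I_{B_0}(\lambda,x)\}
$$

is concave in $(v,C)$, and so is $\min\{G_v(x),H_v(x)\}$. $\blacksquare$

### Proof of Theorem 4

For $\lambda\in(0,1)$ and $\eta\ge0$, call $(y',u')$ a *$(\lambda,\eta)$-successor* of $(y,u)$ in problem $a$ if

$$
A_ay'=\lambda A_ay,\qquad u'-\ell_a\cdot y'\ge u-\ell_a\cdot y+\pi_a\log\lambda-\eta .
$$

A set $Z\subseteq Y\times\mathbb R$ is *$(\lambda,\eta)$-stable* if each of its points has such a successor in $Z$ for every $a$. Unions and convex hulls preserve stability.

Given $v$, the *floor* is $Y\times\{\min_tv_t\}$. It is $(\lambda,0)$-stable: take $y'=\lambda y$ and use $\ell_a\ge0$ and $\pi_a\ge0$. Say that $Z$ *fits* $v$ if it is compact, lies weakly below the graph of $L_v$, and contains the floor and the points $(x_t,v_t+p_t\cdot x_t)$.

**Step 1. From stable sets to utilities.** Let $Z$ fit $v$ and be $(\lambda,\eta)$-stable. Define

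$$
U_Z(y)=\max\{u:(y,u)\in\operatorname{conv}Z\}.
$$

This function is finite, concave and upper semicontinuous on $Y$, hence continuous. It lies below $L_v$ and equals $v_t+p_t\cdot x_t$ at $x_t$. So it is consistent and generates $v$.

Let $p=\ell_a+A_a^\top\mu$ and $x\in D(p)$. Take a successor $(y',u')\in\operatorname{conv}Z$ of $(x,U_Z(x))$ in problem $a$. The inequality $U_Z(x)-p\cdot x\ge u'-p\cdot y'$ gives

$$
(p-\ell_a)\cdot x=\mu\cdot A_ax\le\frac{\pi_a\log(1/\lambda)+\eta}{1-\lambda}. \tag{7}
$$

If $Z$ is $(\lambda,0)$-stable for every $\lambda$, letting $\lambda\uparrow1$ shows that $U_Z$ is feasible.

**Step 2. $\mathcal V\subseteq\mathcal V_k$.** Let $U$ be feasible and generate $v$. Apply Lemma 2 with $E=A_a$, $F(y)=U(y)-\ell_a\cdot y$ and $b\equiv\pi_a$. Condition (ii) says that the graph of $U$ is $(\lambda,0)$-stable for every $\lambda$. Starting from the observations, choose successors on this graph recursively. Since $U\le L_v$, they solve (5).

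**Step 3. From a solution of (5) to a utility.** Let $v\in\mathcal V_k$, $\lambda=1-1/k$ and $\eta=S/k^2$. Let $Z_k$ consist of the floor and the points $(y_\omega,u_\omega-j\eta)$, where $\omega$ ranges over the nodes of depth $j<k^2$. This set fits $v$.

The shifted point of a node $\omega a$ is a $(\lambda,\eta)$-successor of the shifted point of $\omega$. At depth $k^2$,

$$
u_\omega-k^2\eta\le L_v(y_\omega)-S\le\min_tv_t ,
$$

so the floor point at $y_\omega$ can serve as the successor instead. Hence $Z_k$ is $(\lambda,\eta)$-stable. By (7) and $\pi_a\le S$, no permitted price in problem $a$ earns more than

$$
k\pi_a\log\frac k{k-1}+\frac Sk\ \le\ \pi_a+\frac{2S}{k-1}.
$$

**Step 4. Passing to the limit.** Suppose that $v^k\in\mathcal V_k$ and $v^k\to v$ along a sequence $k\to\infty$. We show that $v\in\mathcal V$. Let $\lambda_k=1-1/k$, $\eta_k=S/k^2$ and

$$
Z_k'=\{(y,u):y\in Y,\ \min_tv^k_t\le u\le U_{Z_k}(y)\}.
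$$

This set fits $v^k$. It is $(\lambda_k,\eta_k)$-stable, because lowering a point or raising its successor preserves the successor relation. The sets $Z_k'$ are compact, convex and uniformly bounded. By Blaschke's selection theorem, a subsequence converges in Hausdorff distance to a set $Z$, which fits $v$.

Fix $\lambda\in(0,1)$ and let $j_k=\lceil k\log(1/\lambda)\rceil$. Taking $j_k$ successors in a row in the same problem shows that $Z'_k$ is $(\lambda_k^{j_k},j_k\eta_k)$-stable. We have $\lambda_k^{j_k}\to\lambda$ and $j_k\eta_k\to0$. Approximate any point of $Z$ by points of $Z_k'$, and take a limit point of their successors. This shows that $Z$ is $(\lambda,0)$-stable. By Step 1, $v\in\mathcal V$.

Constant sequences give $\bigcap_k\mathcal V_k\subseteq\mathcal V$. Each $\mathcal V_k$ is invariant under adding a common constant, and the constraints at depth zero bound all differences $v_s-v_t$ uniformly in $k$. After normalizing one coordinate to zero, every sequence $v^k\in\mathcal V_k$ therefore has a limit point, and all its limit points lie in $\mathcal V$. Together with Step 2, this proves the remaining claims. $\blacksquare$

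### Proof of Proposition 1

**Step 1. The bounds.** Let $U$ be feasible and let $a$ be firm $f$'s problem at date $t$. By Step 2 of the previous proof, $(y,U(y))$ has a $(\lambda,0)$-successor $(y',U(y'))$. Using $U(y')\le v_t+p_t\cdot y'$, we obtain

$$
U(y)-\ell_a\cdot y\le v_t+\lambda\,m_{tf}\cdot y_f+\pi_{tf}\log(1/\lambda).
$$

The minimum of the right side over $\lambda$ is $v_t+\varphi_{tf}(y)$. Hence

$$
U(y)\le F(y):=\min_{t,f}\ \{v_t+p_t\cdot y-\psi_{tf}(y)\}.
$$

Evaluating at $x_0$ and $x_1$ gives (6).

**Step 2. Attainment.** Let $v_1-v_0$ satisfy (6) and lie in $[-\sigma_0,\sigma_1]$. Since $\psi_{tf}(x_t)=0$, (6) implies $F(x_t)=v_t+p_t\cdot x_t$. So the union of the floor and the graph of $F$ over $\prod_fY_f$ fits $v$. By Step 1 of the previous proof, it suffices to show that this graph is $(\lambda,0)$-stable for every $\lambda$.

Let $a$ be firm $f$'s problem at date $s$, and let $t$ be the other date. Given $y$, set $y'_f=\lambda y_f$. For each rival $f'$, let $y'_{f'}$ attain $\delta_{sf'}$. Then $y'\in\prod_fY_f$, $A_ay'=\lambda A_ay$, and the rivals' terms $\psi$ vanish at $y'$. Therefore

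$$
F(y')=\min_{r\in\{s,t\}}\Big\{v_r+c\cdot y'+\varphi_{rf}(y')+\sum_{f'\ne f}m_{rf'}\cdot y'_{f'}\Big\}.
$$

The term for $t$ exceeds the term for $s$ by at least $v_t-v_s+\sigma_s\ge0$. Since $\varphi_\pi(\lambda z)\ge\varphi_\pi(z)+\pi\log\lambda$, it follows that

$$
F(y')-\ell_a\cdot y'=v_s+\varphi_{sf}(y')\ge v_s+\varphi_{sf}(y)+\pi_a\log\lambda\ge F(y)-\ell_a\cdot y+\pi_a\log\lambda .
$$

Thus $(y',F(y'))$ is the required successor. $\blacksquare$

### Proof of Theorem 5

Håstad (2001) proves that it is NP-hard to distinguish satisfiable formulas with exactly three literals per clause from those in which at most a fraction $7/8+\gamma$ of the clauses can be satisfied, for any fixed $\gamma>0$. Form a graph with one vertex for each occurrence of a literal. Join two vertices if they share a clause or contradict each other. Its independence number $\alpha$ equals the largest number of simultaneously satisfiable clauses. So, for graphs on $n$ vertices, it is NP-hard to distinguish $\alpha=n/3$ from $\alpha\le.3n$.

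**Step 1. The dataset.** There are segments $1,\dots,n$ and products $0,1,\dots,n$. Let $\beta=.32$, $\varepsilon=.02$ and $\Lambda=3^{100}$, so that $\varepsilon\log\Lambda>2$.

At date 0, product 0 costs 1 and every other product costs $\Lambda$. Each segment buys $\beta$ units of product 0 and nothing else.

At date 1, segment $i$ faces the price $\Lambda$ for product 0 and for the neighbors of $i$, and the price 1 for all other products. It buys one unit of product $i$ and nothing else. Thus $\pi_0=\beta n$ and $\pi_1=n$.

**Step 2. If $\alpha=n/3$, the data are not rationalizable.** Suppose that a feasible separable $U$ exists. By Lemma 1 it respects the constant ceiling $n$, so it grows at most logarithmically. Demand is therefore nonempty at all strictly positive prices.

Take an independent set of size $n/3$. Set a uniform price of 1 for its products and $\Lambda$ for all others. For a segment $i$ in the set, these prices are at least its date-1 prices, with equality for product $i$. One unit of product $i$ thus remains optimal for it. Revenue is at least $n/3>\pi_0$, a contradiction.

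**Step 3. If $\alpha\le.3n$, the data are rationalizable.** For $P\in\mathbb R^{n+1}_+$, define

$$
V_i(P)=\max\Big\{0,\ \ 1-P_i,\ \ 2+\beta(1-P_0),\ \ 2-\varepsilon\log P_0,\ \ \max_{l\text{ adjacent to }i}\varepsilon\log\frac\Lambda{P_l}\Big\},
$$

with $\log0=-\infty$. Let $U_i(x)=\inf_{P\ge0}\{V_i(P)+P\cdot x\}$. Then $0\le U_i(x)\le\Lambda\sum_lx_l$, and $U_i$ is regular. In particular, demand is empty if some price is negative.

The function $V_i$ is closed, convex and nonincreasing. Conjugate duality therefore gives $V_i(P)=\sup_{x\ge0}\{U_i(x)-P\cdot x\}$, and $x$ is demanded at $P$ exactly when $-x$ is a subgradient of $V_i$ there. At the date-0 prices, the third term attains the maximum. At segment $i$'s date-1 prices, the second does. Both observed purchases are therefore demanded.

If $x$ is demanded at $P$, then $V_i(\lambda P)\ge V_i(P)+(1-\lambda)P\cdot x$. Letting $\lambda\uparrow1$, we see that $P\cdot x$ is at most the largest rate at which a term attaining the maximum grows as prices are scaled down. For the five kinds of terms, these rates are $0$, $P_i$, $\beta P_0$, $\varepsilon$ and $\varepsilon$.

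The third term attains the maximum only if $P_0\le1$, since otherwise the fourth is larger. The second attains it only if $P_i\le1$, $P_0>1$, and $P_l>1$ for every neighbor $l$ of $i$. So no segment ever pays more than 1, and the date-1 prices are optimal.

Finally, consider uniform prices $P$. If $P_0\le1$, every segment pays at most $\beta$. If $P_0>1$, the segments whose second term attains the maximum form an independent set. Each of them pays at most 1, and every other segment pays at most $\varepsilon$. Revenue is then at most $.3n+\varepsilon n=\beta n$. Hence the date-0 prices are optimal too. $\blacksquare$
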